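\documentclass[12pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\w}{\mathbf{w}}

\begin{document}

\begin{center}
{\bf\Large An integral test for the supremum of Brownian local times over curves}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $B$ be a linear Brownian motion and let $L^f_1$ be its local time on the graph of $f:[0,1]\to\R$. Bass and Burdzy proved that the supremum of $L^f_1$ over the unit ball of $\alpha$-H\"older functions is finite for $\alpha>1/2$ and infinite for $\alpha<1/2$. We show that it is infinite in the critical case $\alpha=1/2$. More generally, the supremum over the curves with modulus of continuity $\omega$ is finite if and only if $\int_0^1\omega(t)^{1/2}t^{-5/4}dt<\infty$. When the integral converges, the local time exists on all these curves simultaneously and is jointly continuous. We also prove that the largest dimension of a set on which $B$ coincides with a $1/2$-H\"older curve of constant $\rho\leq 1$ exceeds $1/2$ by a quantity of exact order $\sqrt\rho$.
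\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to decide how regular a family of curves must be for the local time of a Brownian path to be bounded over the whole family. Let $B$ be a standard linear Brownian motion. For a bounded Borel function $f:[0,1]\to\R$ and $t\in[0,1]$, set
\begin{equation}\label{def-L}
O_r(f,t):=\frac1{2r}\int_0^t\1_{\{|B_s-f(s)|\leq r\}}\,ds,\qquad L^f_t:=\lim_{r\to0}O_r(f,t).
\end{equation}
The limit exists in $L^2$ (see Section \ref{framework}) and is called the local time of $B$ on the curve $f$. We study its supremum over the following classes.

\begin{definition}
A modulus is a continuous, concave, nondecreasing function $\omega$ on $[0,1]$, with $\omega(0)=0$ and $\omega(t)>0$ for $t>0$. We write
\[
\cS_\omega:=\big\{f:[0,1]\to[-1,1]\ :\ |f(t)-f(s)|\leq\omega(|t-s|)\mbox{ for all }s,t\big\},
\]
and we denote by $\Lambda_\omega$ the supremum of $L^f_1$ over a countable, uniformly dense subset of $\cS_\omega$.
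\end{definition}

Up to a null set, $\Lambda_\omega$ does not depend on the subset, and $L^f_1\leq\Lambda_\omega$ almost surely for each $f\in\cS_\omega$.

We first review what is known. Local times on curves were studied by Bass and Khoshnevisan \cite{BK}, and the problem of their supremum over H\"older classes was raised by Bass and Burdzy \cite{BB1}. It is out of reach of ordinary chaining. Indeed, shifting a curve by $\eta$ changes its local time by about $\sqrt\eta$, while the metric entropy of the $\alpha$-H\"older ball at precision $\eta$ is of order $\eta^{-1/\alpha}$, so that the entropy integral diverges for every $\alpha\leq1$. Nevertheless, the following holds.

\begin{theorem}[Bass and Burdzy \cite{BB1,BB2}]\label{thBB}
Let $\omega(t)=t^\alpha$ with $0<\alpha\leq1$.
\begin{enumerate}
\item If $\alpha>1/2$, then $f\mapsto L^f_1$ has a continuous version on $\cS_\omega$, and $\Lambda_\omega<\infty$ almost surely.
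\item If $\alpha<1/2$, then $\Lambda_\omega=\infty$ almost surely.
\end{enumerate}
\end{theorem}

The first assertion was announced in 2001. An erratum restricted it to $\alpha>5/6$, and the full range was recovered in 2023 in \cite{BB2}. In the meantime, Holden and Sheffield \cite{HS} had used techniques from \cite{BB1} in their work on the Schelling model. Theorem \ref{thBB} does not cover the exponent $\alpha=1/2$, the only one for which the H\"older constraint is invariant under Brownian scaling. To our knowledge this case has remained open.

We settle it by a multiscale coding argument, whose formulation with hitting times follows an idea from the stochastic calculus of iterated processes. Khoshnevisan and Lewis \cite{KL} introduced it for iterated Brownian motion, and Nourdin and Zeineddine \cite{NZ} and Zeineddine \cite{Z} used it to obtain change-of-variable formulas for fractional Brownian motion in Brownian time. One replaces the deterministic partition of the time axis by an array of Brownian hitting times, called the skeleton. One then uses the fact that the upcrossings and downcrossings of an interval cancel, except for at most one. Here we build a similar skeleton relative to a curve and to deterministic grids, and we describe the curve by its position at the first, second, third visit, and so on. At time resolution $\delta$, this description takes about $\delta^{-1/2}$ letters instead of $\delta^{-1}$. Moreover, a fixed description defines an adapted curve, to which the strong Markov property applies. Tanaka's formula then shows that a displacement of the curve by $\varepsilon\sqrt\delta$ changes the local time of a visit by a fraction of order $\sqrt\varepsilon$. Adding these fractions over the scales leads to the quantity
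\[
J_\omega(r):=\int_{r^2}^1\Big(\frac{\omega(t)}{\sqrt t}\Big)^{1/2}\,\frac{dt}{t},\qquad 0\leq r\leq1 .
\]

Our main result is the following. In both statements below, $\kappa_1$ and $\kappa_2$ are positive absolute constants.

\begin{theorem}\label{main}
Let $\omega$ be a modulus.
\begin{enumerate}
\item If $J_\omega(0)<\infty$ then, almost surely, $O_r(f,t)$ converges as $r\to0$, uniformly on $\cS_\omega\times[0,1]$, to a continuous function of $(f,t)$. Moreover, for some $\theta>0$,
\begin{equation}\label{main-1}
E\big[e^{\theta\Lambda_\omega}\big]<\infty .
\end{equation}
\item If $J_\omega(0)=\infty$, then
\begin{equation}\label{main-2}
\Lambda_\omega=\infty\quad\mbox{almost surely.}
\end{equation}
\item If $J_\omega(0)=\infty$ and $\omega(t)=o(\sqrt t)$ as $t\to0$ then, almost surely, for all small enough $r$,
\begin{equation}\label{main-3}
e^{\kappa_1J_\omega(r)}\leq\sup_{f\in\cS_\omega}O_r(f,1)\leq e^{\kappa_2J_\omega(r)} .
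\end{equation}
\end{enumerate}
\end{theorem}

In particular, the supremum over $1/2$-H\"older curves is infinite, however small the H\"older constant. If $\omega(t)\sim\sqrt t\,(\log\frac1t)^{-\beta}$ as $t\to0$, it is finite if and only if $\beta>2$.

Our second result describes how a critical curve can follow the Brownian path. Write $\mathcal Z(f):=\{t\in[0,1]:B_t=f(t)\}$. For a fixed $1/2$-H\"older function $f$, this set has Hausdorff dimension at most $1/2$ almost surely, by a theorem of Antunovi\'c, Burdzy, Peres and Ruscher \cite{ABPR}. Balka and Peres \cite{BP} proved that the same bound holds simultaneously for all $\alpha$-H\"older functions with $\alpha>1/2$, and Angel, Balka, M\'ath\'e and Peres \cite{ABMP} extended this to the upper Minkowski dimension. For $\alpha=1/2$ and a large H\"older constant, the slow points of $B$ provide sets of dimension close to $1$, see \cite{Pe}. But there are no slow points with a constant smaller than $1$, see \cite{Da}. We show that the dimension $1/2$ is exceeded for every positive constant, and we find the order of the excess.

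\begin{theorem}\label{second}
Let $\rho\in(0,1]$ and $\omega(t)=\rho\sqrt t$. The following holds almost surely.
\begin{enumerate}
\item Every $f\in\cS_\omega$ satisfies
\begin{equation}\label{second-1}
\overline{\dim}_M\,\mathcal Z(f)\leq\tfrac12+\kappa_2\sqrt\rho .
\end{equation}
\item Some $f\in\cS_\omega$ satisfies
\begin{equation}\label{second-2}
\dim_H\mathcal Z(f)\geq\tfrac12+\kappa_1\sqrt\rho .
\end{equation}
\end{enumerate}
\end{theorem}

Two other ingredients of our proofs have precedents. Multiscale counts of the space-time boxes visited by the path appear in \cite{BB1,ABP,ABMP}. The accumulation of small gains through triangular perturbations at successive scales is classical in lower bounds for matching problems, see Shor \cite{Sh} and Talagrand \cite{Ta}. What the description by visits adds is a control of each scale within a factor $1+O(\sqrt\varepsilon)$, and this is the precision that an integral test requires.

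The paper is organized as follows. Section 2 contains the framework, the notation and two technical lemmas. Theorem \ref{main} is proved in Section 3 and Theorem \ref{second} in Section 4. Section 5 gives the proof of one of the lemmas.

\section{Framework, preliminary results and technical lemmas}

\subsection{The framework of Theorem \ref{main}}\label{framework}

Let $(\cF_t)$ be the usual filtration of $B$. The density $p_{s,s'}$ of $(B_s,B_{s'})$ is continuous, and it is bounded by $(s\wedge s')^{-1/2}|s-s'|^{-1/2}$, which is integrable on $[0,1]^2$. By dominated convergence,
\[
\lim_{r,r'\to0}E\big[O_r(f,t)\,O_{r'}(g,t)\big]=\int_0^t\!\!\int_0^tp_{s,s'}\big(f(s),g(s')\big)\,ds\,ds' .
\]
Hence the variables $O_r(f,t)$ are bounded in $L^2$, the limit (\ref{def-L}) exists in $L^2$, and
\begin{equation}\label{L2}
f_k\to f\mbox{ uniformly}\quad\Longrightarrow\quad L^{f_k}_t\to L^f_t\mbox{ in }L^2 .
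\end{equation}
This justifies the remark that follows the definition of $\Lambda_\omega$.

In two cases the limit (\ref{def-L}) is almost sure. First, for a constant $a$, we let $L^a_t$ be the usual jointly continuous local time. If $\varphi$ is a step function, then $L^\varphi_t$ is a finite sum of increments of this field, so it is defined for all step functions at once. Second, if $f$ is an adapted process whose Lipschitz constant has a deterministic bound, then $B-f$ is a Brownian motion under an equivalent measure on each bounded time interval, and $L^f$ is its local time at $0$. For a deterministic curve $g$, we then have $L^f=L^g$ almost surely on $\{f=g\}$.

\subsection{Some preliminary results}

\emph{Cancellation of crossings.} Let $a\in\R$ and let $g\geq a$ be a deterministic Lipschitz function. Subtracting the Tanaka formulas for $(B-g)^+$ and $(B-a)^+$ gives
\begin{equation}\label{cancel}
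\frac12\big(L^g_t-L^a_t\big)=\int_0^t\1_{\{a<B_s\leq g(s)\}}\,dB_s+R_t,\qquad
|R_t|\leq\sup(g-a)+\int_0^t|g'(s)|\,ds .
\end{equation}
This is the continuous form of the cancellation used in \cite{KL,Z}. However often $B$ crosses the strip between $a$ and $g$, the boundary term is at most the width of the strip.

\emph{Successive conditioning.} Let $(\mathcal G_i)$ be a filtration. If $Y_i$ is $\mathcal G_{i+1}$-measurable and $E[e^{Y_i}\,|\,\mathcal G_i]\leq1$ for each $i$, then
\begin{equation}\label{cond}
E\big[e^{Y_1+\dots+Y_n}\big]\leq1 .
\end{equation}
Since $1-e^{-1}>1/2$, this applies to $Y_i=p/2-\1_{E_i}$ whenever $E_i\in\mathcal G_{i+1}$ and $P(E_i\,|\,\mathcal G_i)\geq p$.

\emph{Galton--Watson sets.} Divide a compact interval into $n$ equal closed pieces, keep some of them, and repeat inside each piece that was kept. Suppose that the retained intervals form a Galton--Watson tree with mean offspring $m>1$. Then, almost surely on survival, the limit set has Hausdorff dimension $\log m/\log n$. Indeed, this dimension is $\log(\mathrm{br})/\log n$, where $\mathrm{br}$ is the branching number of the tree, and $\mathrm{br}=m$ almost surely on survival. See \cite{Ha,Ly}.

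\subsection{Notation}

We fix a large even integer $b$, which is specified in (\ref{choice-b}). For $k\geq0$ we write
\[
h_k=b^{-k},\qquad \delta_k=h_k^2,\qquad \eta_k=\omega(\delta_k),\qquad \varepsilon_k=\eta_k/h_k .
\]
A \emph{$k$-interval} is an interval $[i\delta_k,(i+1)\delta_k)$ with $i$ a nonnegative integer. The uniform norm is denoted by $\|\cdot\|$. The letters $c$ and $C$ stand for positive absolute constants, whose value may vary from one occurrence to the next. They may depend on $b$, but never on $\omega$.

\subsection{Two technical lemmas}

The first lemma contains all that we need about a single visit to a curve. We write $L^g(X)$ for the local time of a process $X$ on $g$.

\begin{lemma}\label{visit}
There are absolute constants $C_1,A\geq1$ and $p,\bar\gamma\in(0,1)$ with the following properties. Let $W$ be a Brownian motion with respect to some filtration, started from a point $x$.
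\begin{enumerate}
\item If $0<\varepsilon\leq1$ and $|a-a'|\leq\varepsilon$, then
\begin{equation}\label{v1}
E\Big[\exp\Big(\varepsilon^{-1/2}\sup_{t\leq1}|L^{a'}_t(W)-L^{a}_t(W)|\Big)\Big]\leq e^{C_1}.
\end{equation}
\item If $|x-a|\leq1$, then
\begin{equation}\label{v2}
P\big(L^a_1(W)\geq1\big)\geq p .
\end{equation}
\item Let $x=0$ and $X_t=W_t-\int_0^tv_s\,ds$, where $v$ is progressively measurable and $|v|\leq1$. Let $u\in[0,1]$, $\gamma\in[0,\bar\gamma]$ and $\psi(t)=\big((t-u)\wedge(u+1-t)\big)^+$. Then
\begin{gather}
E\big[e^{L^0_2(X)}\big]\leq e^{C_1},\label{v3}\\
P\Big(L^{\gamma\psi}_2(X)-L^0_2(X)\geq p\sqrt\gamma,\ \ \sup_{t\leq2}|X_t|\leq A\Big)\geq p .\label{v4}
\end{gather}
\end{enumerate}
\end{lemma}

The proof is given in Section 5. We apply the lemma conditionally on the past at a stopping time, after Brownian scaling. From now on, $b$ is so large that
\begin{equation}\label{choice-b}
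b\geq1+\frac8p\qquad\mbox{and}\qquad 2+\frac{4(K+1)}p\leq\frac b2,\qquad\mbox{where }K:=\log(36b^2).
\end{equation}

The second lemma discretizes $J_\omega$ and splits $\omega$ among the scales.

\begin{lemma}\label{modulus}
Let $\omega$ be a modulus.
\begin{enumerate}
\item For all $k\geq0$, we have $\eta_{k+1}\leq\eta_k\leq b^2\eta_{k+1}$ and
\begin{equation}\label{m1}
c\sum_{j<k}\sqrt{\varepsilon_j}\leq J_\omega(h_k)\leq C\sum_{j<k}\sqrt{\varepsilon_j}.
\end{equation}
\item There are numbers $\mu_k\in[0,\varepsilon_k]$ such that, for all $t\in[0,1]$ and $j\geq0$,
\begin{equation}\label{m2}
\sum_{k\geq0}\frac{\mu_k}{h_k}\,(t\wedge\delta_k)\leq\omega(t)\qquad\mbox{and}\qquad
\sqrt{\varepsilon_j}\leq\sum_{k\geq0}\sqrt{\mu_k}\;b^{-|j-k|/2}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1) The first inequalities follow from monotonicity and concavity. They show that the integral of $\omega(t)^{1/2}t^{-5/4}$ over $[\delta_{j+1},\delta_j]$ is comparable to $\eta_j^{1/2}\delta_j^{-1/4}=\sqrt{\varepsilon_j}$. This gives (\ref{m1}).

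2) Let $\tilde\omega\leq\omega$ be the linear interpolation of $\omega$ at the points $\delta_k$. Let $s_k$ be its slope on $(\delta_{k+1},\delta_k)$, and set $s_{-1}=0$ and $\mu_k=(s_k-s_{k-1})h_k\geq0$. Comparing slopes, we see that $\tilde\omega(t)=\sum_k(\mu_k/h_k)(t\wedge\delta_k)$. At $t=\delta_j$ this reads $\varepsilon_j=\sum_k\mu_kb^{-|j-k|}$. The claims follow, since the square root is subadditive.
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof has seven steps. The first five concern the upper bounds. In these five steps we assume that, for some $k_0\geq0$,
\begin{equation}\label{small}
\varepsilon_k\leq\frac1{8b},\quad\mbox{that is,}\quad 4\eta_k\leq\frac{h_{k+1}}2,\qquad\mbox{for all }k\geq k_0 .
\end{equation}
This holds in the first and third cases of the theorem, because $\varepsilon_k\to0$ there.

\begin{definition}
A sequence $(\varphi_k)_{k\geq k_0}$ is admissible if each $\varphi_k$ maps $[0,1)$ into $\eta_k\Z$ and is constant on $k$-intervals, and if $\|\varphi_{k_0}\|\leq3$ and $\|\varphi_{k+1}-\varphi_k\|\leq4\eta_k$ for all $k\geq k_0$. The finite set of possible initial terms $\varphi_{k_0}$ is denoted by $\Phi$.
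\end{definition}

\subsection{\underline{Step 1}: The skeleton attached to a code}

A \emph{code of depth} $k\geq k_0$ is a list $\w=(\varphi;w_{k_0+1},\dots,w_k)$, where $\varphi\in\Phi$ and each $w_j$ is a finite, possibly empty, word in the alphabet $\{1,\dots,9b^2\}$. We write $|w_j|$ for the length of $w_j$, and $|\w|=\sum_j(|w_j|+1)$. The sum of $e^{-K(|w|+1)}$ over all words $w$ is at most $1/2$. Summing over the codes of all depths, we thus get
\begin{equation}\label{kraft}
\sum_{\w}e^{-K|\w|}\leq2\,\#\Phi<\infty .
\end{equation}

Fix a code $\w$ of depth $k$. We construct adapted, right-continuous step processes $g_{k_0},\dots,g_k$ with values in $\R\cup\{\infty\}$. They have the property that, if $g_j(t)<\infty$, then $g_j$ is constant from $t$ to the end of the $j$-interval containing $t$.

Set $g_{k_0}=\varphi$ on $[0,1)$ and $g_{k_0}=\infty$ on $[1,\infty)$. The \emph{cells} of generation $k_0$ are the $k_0$-intervals contained in $[0,1)$, and $N_{k_0}=\delta_{k_0}^{-1}$ is their number. Given $g_{j-1}$, define stopping times by $T'_{0,j}=0$ and
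\[
T_{i,j}=\inf\big\{t\geq T'_{i-1,j}:\ |B_t-g_{j-1}(t)|\leq h_j\big\},\qquad
T'_{i,j}=\delta_j\big(\lfloor T_{i,j}/\delta_j\rfloor+1\big).
\]
Let $N_j\leq\delta_j^{-1}$ be the number of finite $T_{i,j}$. The cells of generation $j$ are the intervals $[T_{i,j},T'_{i,j})$, $1\leq i\leq N_j$. They are disjoint, and they cover the set $\{t:|B_t-g_{j-1}(t)|\leq h_j\}$. On each of them $g_{j-1}$ has a constant finite value $a$, and $|B_{T_{i,j}}-a|\leq h_j$.

The set $\eta_j\Z\cap[a-4\eta_{j-1},a+4\eta_{j-1}]$ is nonempty and has at most $9b^2$ points, by Lemma \ref{modulus}. For $i\leq N_j\wedge|w_j|$, we define $g_j$ on the $i$th cell as the point of this set whose rank is the $i$th letter of $w_j$, or as its largest point if that rank does not exist. Everywhere else we set $g_j=\infty$. This completes the construction. Note that a code of depth $k$ also determines the cells of generation $k+1$.

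\subsection{\underline{Step 2}: Encoding an admissible sequence}

Fix a Brownian path and an admissible sequence $(\varphi_j)$. We claim that there are words $w_j$, $j>k_0$, with $|w_j|=N_j$, such that the processes built from $(\varphi_{k_0};w_{k_0+1},\dots)$ satisfy, for all $j\geq k_0$ and $t\in[0,1)$,
\begin{equation}\label{encode}
|B_t-\varphi_j(t)|\leq h_j/2\ \Longrightarrow\ t\mbox{ lies in a cell of generation }j\ \Longrightarrow\ g_j(t)=\varphi_j(t).
\end{equation}

This is clear for $j=k_0$. Assume it for $j-1$. On a cell of generation $j$, the process $g_{j-1}$ is finite, hence equal to $\varphi_{j-1}$. On the same cell $\varphi_j$ is constant, belongs to $\eta_j\Z$, and is within $4\eta_{j-1}$ of $\varphi_{j-1}$. So we can choose one letter per cell in such a way that $g_j=\varphi_j$ there. Next, suppose that $|B_t-\varphi_j(t)|\leq h_j/2$. By (\ref{small}), we have $|B_t-\varphi_{j-1}(t)|\leq h_j\leq h_{j-1}/2$. Thus $g_{j-1}(t)=\varphi_{j-1}(t)$, and $t$ lies in a cell of generation $j$. This proves (\ref{encode}).

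The words depend on the path. For this reason we need estimates that hold for all codes at once.

\subsection{\underline{Step 3}: Two estimates valid for all codes}

Fix a deterministic code $\w$ of depth $k$. If $k>k_0$ and $i\leq N_k\wedge|w_k|$, let $a$ and $a'$ be the values of $g_{k-1}$ and $g_k$ on the cell $[T,T')=[T_{i,k},T'_{i,k})$. Set
\[
D_i=\sup_{T\leq t\leq T'}\big|(L^{a'}_t-L^{a'}_T)-(L^a_t-L^a_T)\big|,\qquad
\mathcal D(\w)=\sum_{i\leq N_k\wedge|w_k|}\Big(\frac{D_i}{h_k\sqrt{4b\varepsilon_{k-1}}}-C_1\Big).
\]
For $k=k_0$ we set $\mathcal D(\w)=0$. The levels $a,a'$ are $\cF_T$-measurable, and we have $|a-a'|\leq4b\varepsilon_{k-1}h_k$ and $T'-T\leq h_k^2$. The strong Markov property, (\ref{v1}) and (\ref{cond}) therefore give $E[e^{\mathcal D(\w)}]\leq1$.

Now let $i\leq N_{k+1}$ be odd, and write $T=T_{i,k+1}$ and $a=g_k(T)$. Set
\[
Y_i=\1_{\{L^a_{T+\delta_{k+1}}-L^a_T\geq h_{k+1}\}},\qquad
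\mathcal N(\w)=\sum_{i\leq N_{k+1},\ i\ \mathrm{odd}}\Big(\frac p2-Y_i\Big).
\]
Since $T_{i+2,k+1}\geq T_{i,k+1}+\delta_{k+1}$, the windows $[T,T+\delta_{k+1})$ used here are disjoint. By (\ref{v2}) and (\ref{cond}), we get $E[e^{\mathcal N(\w)}]\leq1$.

Define the random variable
\[
\xi=\log\Big(1+\sum_{\w}e^{-K|\w|}\big(e^{\mathcal D(\w)}+e^{\mathcal N(\w)}\big)\Big).
\]
By (\ref{kraft}), we have $E[e^\xi]<\infty$. By construction,
\begin{equation}\label{allcodes}
\mathcal D(\w)\leq K|\w|+\xi\quad\mbox{and}\quad\mathcal N(\w)\leq K|\w|+\xi\qquad\mbox{for every code }\w .
\end{equation}

\subsection{\underline{Step 4}: From one generation to the next}

\begin{prop}\label{upper}
Assume (\ref{small}). There are an absolute constant $C_2$ and a random variable $V$, with $E[e^{\theta V}]<\infty$ for some $\theta>0$, such that the following holds almost surely. Set $V_k=V\prod_{k_0\leq j<k}(1+C_2\sqrt{\varepsilon_j})$. For every admissible sequence and every $k\geq k_0$, we have
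\begin{equation}\label{up1}
L^{\varphi_k}_1\leq V_k,\qquad \sup_{t\leq1}\big|L^{\varphi_{k+1}}_t-L^{\varphi_k}_t\big|\leq C_2\sqrt{\varepsilon_k}\,V_k,
\end{equation}
and the set $\{t<1:|B_t-\varphi_k(t)|\leq h_k/2\}$ is covered by at most $CV_k/h_k$ intervals of length $\delta_k$.
\end{prop}

\begin{proof}
Fix a path with $\xi<\infty$ and an admissible sequence. Let $\w_k$ be the code of depth $k$ given by Step 2, and set
\[
m_k=h_k\Big(\xi+\sum_{j=k_0}^k(N_j+1)\Big).
\]
Then $N_k\leq m_k/h_k$ and $K|\w_k|+\xi\leq Km_k/h_k$.

By (\ref{small}) and (\ref{encode}), both measures $dL^{\varphi_k}$ and $dL^{\varphi_{k+1}}$ are carried by the cells of generation $k+1$. On these cells $\varphi_k=g_k$ and $\varphi_{k+1}=g_{k+1}$. The bound (\ref{allcodes}) on $\mathcal D(\w_{k+1})$ thus gives
\begin{equation}\label{rec1}
\sup_{t\leq1}\big|L^{\varphi_{k+1}}_t-L^{\varphi_k}_t\big|\leq\sum_iD_i\leq(C_1+K)\sqrt{4b\varepsilon_k}\;m_{k+1}.
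\end{equation}

Next, consider the disjoint windows in the definition of $\mathcal N(\w_k)$. Each of them starts in a cell of generation $k$. For each such cell, at most one window starts in it without being contained in it. A window that is contained in a cell and has $Y_i=1$ contributes at least $h_{k+1}$ to $L^{\varphi_k}_1$. Hence $\sum_iY_i\leq L_1^{\varphi_k}/h_{k+1}+N_k$, and (\ref{allcodes}) yields
\[
\frac p4\,N_{k+1}\leq\frac{L^{\varphi_k}_1}{h_{k+1}}+(K+1)\frac{m_k}{h_k}.
\]
We have $m_{k+1}=m_k/b+h_{k+1}(N_{k+1}+1)$ and $h_{k+1}\leq m_k/b$. By (\ref{choice-b}), it follows that
\begin{equation}\label{rec2}
m_{k+1}\leq\frac4p\,L^{\varphi_k}_1+\frac{m_k}2 .
\end{equation}

Take $C_2=(8/p)(C_1+K)\sqrt{4b}$ and $V=m_{k_0}+\max_{\varphi\in\Phi}L^\varphi_1$. The variable $V$ does not depend on the sequence. It has an exponential moment, because $\xi$ and the finitely many variables $L^\varphi_1$ do. We claim that $L^{\varphi_k}_1\leq V_k$ and $m_k\leq8V_k/p$ for all $k\geq k_0$. This is true for $k=k_0$. If it is true for $k$, then $m_{k+1}\leq8V_k/p$ by (\ref{rec2}). So (\ref{rec1}) gives the second bound in (\ref{up1}), and therefore $L_1^{\varphi_{k+1}}\leq V_{k+1}$. This proves the claim and (\ref{up1}). The covering statement follows from (\ref{encode}) and $N_k\leq m_k/h_k$.
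\end{proof}

\subsection{\underline{Step 5}: Proving (\ref{main-1}) and the upper bound in (\ref{main-3})}

Let $\cS'_\omega$ be defined as $\cS_\omega$, with $[-2,2]$ in place of $[-1,1]$. For $f\in\cS'_\omega$, let $f_k$ be the step function whose value on a $k$-interval is a point of $\eta_k\Z$ nearest to the value of $f$ at its left endpoint. Then $\|f-f_k\|\leq3\eta_k/2$, so that $(f_k)_{k\geq k_0}$ is admissible. Since $3\eta_k/2\leq h_k/4$, Proposition \ref{upper} shows that, almost surely, for all $f\in\cS'_\omega$ and $k\geq k_0$,
\begin{equation}\label{cover}
\{t<1:|B_t-f(t)|\leq h_k/4\}\ \mbox{ is covered by $CV_k/h_k$ intervals of length $\delta_k$.}
\end{equation}
For $h_{k+1}/4<r\leq h_k/4$, we deduce from (\ref{cover}) and (\ref{m1}) that
\[
\sup_{f\in\cS_\omega}O_r(f,1)\leq CV_k\leq CVe^{CJ_\omega(r)}.
\]
When $J_\omega(0)=\infty$, this gives the upper bound in (\ref{main-3}).

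Assume now that $J_\omega(0)<\infty$. By (\ref{m1}), $V_\infty=\lim_kV_k$ is a finite deterministic multiple of $V$, and $\tau_k:=C_2V_\infty\sum_{j\geq k}\sqrt{\varepsilon_j}$ tends to $0$. By (\ref{up1}), $L^{f_k}_t$ converges uniformly on $\cS'_\omega\times[0,1]$ to a limit $\tilde L^f_t\leq V_\infty$, which is continuous in $t$. By (\ref{L2}), we have $\tilde L^f_t=L^f_t$ almost surely for each $(f,t)$. Hence $\Lambda_\omega\leq V_\infty$, and (\ref{main-1}) follows.

If $f,g\in\cS'_\omega$ and $\|f-g\|\leq\eta_k$, then $(f_{k_0},\dots,f_k,g_{k+1},g_{k+2},\dots)$ is admissible, where $g_j$ now denotes the step approximation of $g$. So $\tilde L^f$ and $\tilde L^g$ are both within $\tau_k$ of $L^{f_k}$, uniformly in time. Thus $\tilde L$ is continuous on the compact set $\cS'_\omega\times[0,1]$.

Finally, fix $f\in\cS_\omega$, $t\in[0,1]$ and a continuous function $\chi$ supported in $[-1,1]$. Letting $r\to0$ in $\int\chi(x)O_r(f+x,t)\,dx$, and using the $L^2$ bound of Section \ref{framework}, we obtain
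\[
\int_0^t\chi\big(B_s-f(s)\big)\,ds=\int\chi(x)\,\tilde L^{f+x}_t\,dx\quad\mbox{almost surely.}
\]
Both sides are continuous in $(f,t,\chi)$, so the identity holds for all $(f,t,\chi)$ outside a single null set. Consequently $O_r(f,t)=\frac1{2r}\int_{-r}^r\tilde L^{f+x}_tdx$ for $r<1$, and this converges uniformly to $\tilde L^f_t$. The first assertion of Theorem \ref{main} is proved.

\subsection{\underline{Step 6}: Constructing curves with a large local time}

We no longer assume (\ref{small}), and we let $B$ start from an arbitrary point $x$. Fix numbers $\gamma_j\in[0,\bar\gamma]$, $j\geq1$. The \emph{tent} over a $j$-interval $[\sigma,\sigma+\delta_j)$ is the function
\[
t\mapsto\frac{\gamma_j}{h_j}\big((t-\sigma)\wedge(\sigma+\delta_j-t)\big)^+ .
\]
Let $\mathscr C_k$ be the finite set of sums of tents over distinct intervals, each of which is a $j$-interval contained in $[0,1/2]$ for some $1\leq j\leq k$. Tents of the same generation do not overlap. Hence every $f\in\mathscr C_k$ satisfies $0\leq f\leq1$ and
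\begin{equation}\label{tents}
|f(t)-f(s)|\leq\sum_{j\geq1}\frac{\gamma_j}{h_j}\,\big(|t-s|\wedge\delta_j\big).
\end{equation}

\begin{prop}\label{lower}
Set $c_1=p^2/(8(C_1+2))$. Let $\lambda>0$ and $k_1\geq1$ satisfy $\lambda b^{k_1}\geq C_1+2$, and set $\lambda_k=\lambda\prod_{k_1<j\leq k}(1+c_1\sqrt{\gamma_j})$. Let $\mathcal E\in\cF_{1/2}$ be the event that, for every $k>k_1$, some $f\in\mathscr C_{k-1}$ has the following two properties:
\begin{enumerate}
\item $L^f_{1/2}\geq\lambda_{k-1}$;
\item there are at least $c_1\lambda_{k-1}/h_k$ $k$-intervals in $[0,1/2]$ on which $|B-f|\leq Ah_k$.
\end{enumerate}
Then
\begin{equation}\label{probE}
P_x(\mathcal E)\geq P_x\big(L^0_{1/2}\geq\lambda\big)-2\sum_{k>k_1}e^{-c\lambda b^k}.
\end{equation}
\end{prop}

\begin{proof}
For $k>k_1$, set $n_k=\lfloor\lambda_{k-1}/((C_1+2)h_k)\rfloor$. The quantity inside the brackets is at least $1$, and $\lambda_k$ is nondecreasing. Therefore
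\begin{equation}\label{nk}
n_k\geq\frac{\lambda_{k-1}}{2(C_1+2)h_k}\qquad\mbox{and}\qquad n_j\leq b^{j-k}n_k\quad(k_1<j\leq k).
\end{equation}

\underline{The skeleton of a binary code.} In this proof, a code of depth $k$ is a list of words $w_j\in\{0,1\}^{n_j}$, $k_1<j\leq k$. To a fixed code we attach adapted curves on $[0,\infty)$, starting from $F_{k_1}=0$. Given $F_{j-1}$, let $z_{1,j}$ be the first zero of $B-F_{j-1}$, and set
\[
\sigma_{i,j}=\delta_j\lceil z_{i,j}/\delta_j\rceil,\qquad
z_{i+1,j}=\inf\{t\geq\sigma_{i,j}+\delta_j:\ B_t=F_{j-1}(t)\}.
\]
These stopping times are almost surely finite, because $F_{j-1}$ is bounded and continuous. Let $\psi_{i,j}$ be the tent over $I_{i,j}=[\sigma_{i,j},\sigma_{i,j}+\delta_j)$, and put
\[
F_j=F_{j-1}+\sum_{i\leq n_j}w_j(i)\,\psi_{i,j}.
\]
The Lipschitz constant of $F_{j-1}$ is at most $\sum_{l<j}h_l^{-1}\leq h_j^{-1}$. Hence, given $\cF_{z_{i,j}}$, the process $t\mapsto h_j^{-1}(B-F_{j-1})(z_{i,j}+\delta_jt)$ satisfies the assumptions of part 3 of Lemma \ref{visit}. Under this scaling, $\psi_{i,j}$ becomes $\gamma_j\psi$ with $u=(\sigma_{i,j}-z_{i,j})/\delta_j$.

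\underline{Estimates for a fixed code.} Fix a code of depth $k-1$. The local time $L^{F_{k-1}}$ only grows on the intervals $[z_{i,k},\sigma_{i,k}+\delta_k]$, whose length is at most $2\delta_k$. By (\ref{v3}), (\ref{cond}) and Markov's inequality, we have
\begin{equation}\label{good1}
L^{F_{k-1}}_{z_{n_k+1,k}}\leq(C_1+1)h_kn_k<\lambda_{k-1}
\end{equation}
with probability at least $1-e^{-n_k}$.

Call $i$ \emph{favourable} if $|B-F_{k-1}|\leq Ah_k$ on $I_{i,k}$ and if, during $I_{i,k}$, the local time on $F_{k-1}+\psi_{i,k}$ exceeds the local time on $F_{k-1}$ by at least $p\sqrt{\gamma_k}\,h_k$. This event belongs to $\cF_{z_{i+1,k}}$. By (\ref{v4}), its conditional probability given $\cF_{z_{i,k}}$ is at least $p$. By (\ref{cond}),
\begin{equation}\label{good2}
\#\{i\leq n_k:\ i\mbox{ is favourable}\}\geq pn_k/4
\end{equation}
with probability at least $1-e^{-pn_k/4}$.

\underline{Choice of the code.} By (\ref{nk}) and (\ref{choice-b}), the number of codes of depth $k-1$ is at most $2^{n_k/(b-1)}\leq e^{pn_k/8}$. So (\ref{good1}) and (\ref{good2}) hold for all $k>k_1$ and all codes of depth $k-1$, outside an event of probability at most $2\sum_{k>k_1}e^{-pn_k/8}$. By (\ref{nk}), this is bounded by the last term of (\ref{probE}).

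Assume that we are outside this event and that $L^0_{1/2}\geq\lambda$. We choose the words one after another, setting $w_k(i)=1$ exactly when $i$ is favourable. Suppose that $F_{k-1}\in\mathscr C_{k-1}$ and $L^{F_{k-1}}_{1/2}\geq\lambda_{k-1}$, as is the case for $k=k_1+1$. Then (\ref{good1}) forces $z_{n_k+1,k}<1/2$. So the disjoint intervals $I_{i,k}$, $i\leq n_k$, lie in $[0,1/2]$, and $F_k\in\mathscr C_k$. By (\ref{good2}) and (\ref{nk}), the curve $F_{k-1}$ has the second property in the statement, and
\[
L^{F_k}_{1/2}\geq\lambda_{k-1}+\frac{pn_k}4\,p\sqrt{\gamma_k}\,h_k\geq\lambda_{k-1}\big(1+c_1\sqrt{\gamma_k}\big)=\lambda_k .
\]
By induction, $\mathcal E$ occurs.
\end{proof}

\subsection{\underline{Step 7}: Proving (\ref{main-2}) and the lower bound in (\ref{main-3})}

Assume that $J_\omega(0)=\infty$, and let $x=0$. Take $\gamma_j=\mu_j\wedge\bar\gamma$, with $\mu_j$ as in Lemma \ref{modulus}. By (\ref{tents}) and (\ref{m2}), each $\mathscr C_k$ is contained in $\cS_\omega$. By (\ref{m1}) and (\ref{m2}), we have $\sum_j\sqrt{\mu_j}=\infty$. Hence $\sum_j\sqrt{\gamma_j}=\infty$ and $\lambda_k\to\infty$. Since $\bigcup_k\mathscr C_k$ is countable, it follows that $\Lambda_\omega=\infty$ almost surely on $\mathcal E$. Now $L^0_{1/2}>0$ almost surely. So (\ref{probE}) shows that $P(\mathcal E)$ is arbitrarily close to $1$ if we take $\lambda$ small and then $k_1$ large. This proves (\ref{main-2}).

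Assume in addition that $\omega(t)=o(\sqrt t)$. Then $\mu_j\leq\varepsilon_j\to0$, so $\gamma_j=\mu_j$ for large $j$. Summing the second inequality of (\ref{m2}) over $j<k$, and using (\ref{m1}), we get
\[
J_\omega(h_k)\leq C\sum_{j<k}\sqrt{\mu_j}+C\sup_j\sqrt{\mu_j}.
\]
Thus $\log\lambda_{k-1}\geq cJ_\omega(h_k)-O(1)$ as $k\to\infty$. Let $Ah_k\leq r<Ah_{k-1}$. On $\mathcal E$, the second property in Proposition \ref{lower} gives
\[
\sup_{f\in\cS_\omega}O_r(f,1)\geq\frac{c_1\lambda_{k-1}h_k}{2r}\geq c\lambda_{k-1}.
\]
Since $J_\omega(r)\leq J_\omega(h_k)$ and $J_\omega(r)\to\infty$, the lower bound in (\ref{main-3}) holds on $\mathcal E$ for small $r$, with an absolute constant $\kappa_1$. As above, it therefore holds almost surely. The proof of Theorem \ref{main} is complete.\qed

\section{Proof of Theorem \ref{second}}

\subsection{Proof of (\ref{second-1})}

Here $\varepsilon_k=\rho$ for all $k$. If $\rho>1/(8b)$, the bound is trivial as soon as $\kappa_2\geq\sqrt{2b}$. Otherwise (\ref{small}) holds with $k_0=0$. By (\ref{cover}), the set $\mathcal Z(f)\cap[0,1)$ is then covered by $CVb^k(1+C_2\sqrt\rho)^k$ intervals of length $b^{-2k}$, for all $f\in\cS_\omega$ and all $k$. Hence
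\[
\overline{\dim}_M\,\mathcal Z(f)\leq\frac12+\frac{C_2\sqrt\rho}{2\log b}.
\]

\subsection{Proof of (\ref{second-2})}

We apply Proposition \ref{lower} with $\gamma_j=\gamma:=\bar\gamma\rho/24$ for all $j$. By (\ref{tents}), the elements of $\mathscr C_{k-1}$ are $1/2$-H\"older with constant $4\gamma$. They vanish at $0$ and $1$. Since $b$ is even, they are affine on each $k$-interval. We call a closed interval $I$ \emph{good} for a curve $F$ if $F$ is affine on $I$ and $|B-F|\leq A|I|^{1/2}$ at both endpoints of $I$.

\underline{An estimate for bridges.} Take $\lambda=1$ and let $3q_0=\inf_{|x|\leq A}P_x(L^0_{1/2}\geq1)>0$. By (\ref{probE}), there are absolute constants $k_1$ and $A'$ such that
\[
P_x\big(\mathcal E\cap\{|B_{1/2}|\leq A'\}\big)\geq q_0\qquad\mbox{for }|x|\leq A .
\]
On $\cF_{1/2}$, the law of the Brownian bridge from $x$ to $y$ on $[0,1]$ has density
\[
\sqrt2\,\exp\big(\tfrac12(y-x)^2-(y-B_{1/2})^2\big)
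\]
with respect to $P_x$. This density is bounded below when $|y|\leq A$ and $|B_{1/2}|\leq A'$. So there is an absolute constant $q>0$ with the following property. For $k>k_1$ and $x,y\in[-A,A]$, with probability at least $q$ under the law of the bridge, there exists $f\in\mathscr C_{k-1}$ for which at least
\[
M:=\big\lceil c_1b^k(1+c_1\sqrt\gamma)^{k-1-k_1}\big\rceil
\]
closed $k$-intervals are good. We call this event a \emph{success}. It depends only on the values of the bridge at the multiples of $1/n$, where $n=b^{2k}$. As $k\to\infty$, the ratio $\log(qM)/\log n$ tends to $\frac12+\log(1+c_1\sqrt\gamma)/(2\log b)$. We can thus fix $k$ such that
\begin{equation}\label{mean}
\frac{\log(qM)}{\log n}\geq\frac12+\kappa_1\sqrt\rho,
\end{equation}
provided the absolute constant $\kappa_1$ is small enough.

\underline{A tree of good intervals.} Let $I_0\subset[0,1]$ be a deterministic closed interval, and condition on values of $B$ at its endpoints that make it good for the curve $G_0=0$. Write $d_m=|I_0|n^{-m}$. We construct curves $G_m$ and a tree rooted at $I_0$, whose nodes at height $m$ are intervals of the grid of mesh $d_m$ in $I_0$ that are good for $G_m$. The curve $G_m$ and these nodes will depend only on the values of $B$ on that grid and on independent auxiliary variables.

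Given this information, the restrictions of $B-G_m$ to the nodes at height $m$ are, after Brownian scaling, independent bridges with endpoints in $[-A,A]$. Using new auxiliary variables, we discard some successes so that each node succeeds with conditional probability exactly $q$. A node that fails has no child. For a node $I=[s,s+d_m]$ that succeeds, we select a curve $f\in\mathscr C_{k-1}$ and $M$ intervals that are good for it, by a fixed rule based on the values of $B$ on the grid of mesh $d_{m+1}$. The corresponding subintervals of $I$ are its children, and we set
\[
G_{m+1}(t)=G_m(t)+\sqrt{d_m}\,f\big((t-s)/d_m\big),\qquad t\in I .
\]
Elsewhere $G_{m+1}=G_m$. The nodes form a Galton--Watson tree with mean offspring $qM>1$.

The function $G_{m+1}-G_m$ takes values in $[0,4\gamma\sqrt{d_m}]$. It is Lipschitz with constant $4\gamma/\sqrt{d_{m+1}}$, and it is $1/2$-H\"older with constant $8\gamma$. To estimate increments over a time $\tau$, we use the first bound when $d_m\leq\tau$, the second when $d_{m+1}>\tau$, and the third for the remaining value of $m$, if there is one. Each of the three contributions is at most $8\gamma\sqrt\tau$. So $G_m$ converges uniformly to a curve $G$ with $G(0)=0$ and H\"older constant at most $24\gamma\leq\rho$. In particular $G\in\cS_\omega$.

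A point $t$ of the limit set of the tree is the limit of endpoints $s_m$ of nodes at height $m$, and $|B_{s_m}-G_m(s_m)|\leq A\sqrt{d_m}$. Hence $B_t=G(t)$. By (\ref{mean}) and the result on Galton--Watson sets recalled in Section 2, the curve $G$ satisfies (\ref{second-2}) almost surely on survival.

\underline{Conclusion.} By scaling, the intervals $[2^{-j},2^{-j+1}]$, $j\geq1$, are good for the zero curve with the same positive probability. By Blumenthal's zero-one law, infinitely many of them are good, almost surely. Given $(B_{2^{-j}})_{j\geq0}$, the trees rooted at these intervals are independent, and they have the same positive probability of survival. Almost surely one of them survives, and (\ref{second-2}) follows.\qed

\section{Proof of Lemma \ref{visit}}

In this section the constants do not involve $b$. Each assertion remains true if $C_1$ and $A$ are increased and $p$ and $\bar\gamma$ are decreased, so we may treat the assertions separately. Whatever the starting point, $L^y_t(W)$ is stochastically dominated by $\sqrt t\,|N|$, with $N$ a standard normal variable. By the occupation formula and Jensen's inequality, for any interval $I$ of length $\varepsilon$ and any $\theta>0$,
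\begin{equation}\label{occ}
E\Big[\exp\Big(\frac\theta\varepsilon\int_0^t\1_{\{W_s\in I\}}\,ds\Big)\Big]\leq\sup_yE\big[e^{\theta L^y_t(W)}\big]\leq2e^{\theta^2t/2}.
\end{equation}

\subsection{Proof of (\ref{v1}) and (\ref{v2})}

Let $a\leq a'$ and $M_t=\varepsilon^{-1/2}\int_0^t\1_{\{a<W_s\leq a'\}}dW_s$. By (\ref{cancel}), the exponent in (\ref{v1}) is at most $2+2\sup_{t\leq1}|M_t|$. The processes $\exp(\pm4M-8\langle M\rangle)$ are supermartingales. So the Cauchy--Schwarz inequality and (\ref{occ}) give
\[
E\big[e^{\pm2M_1}\big]\leq E\big[e^{8\langle M\rangle_1}\big]^{1/2}\leq C .
\]
Doob's $L^2$ inequality for the submartingale $e^{|M|}$ now yields (\ref{v1}).

If $|x-a|\leq1$, then $W$ hits $a$ before time $1/2$ with probability at least $P(|N|\geq\sqrt2)$. During the following half unit of time, its local time at $a$ reaches $1$ with probability $P(|N|\geq\sqrt2)$. This proves (\ref{v2}).

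\subsection{Proof of (\ref{v3}) and (\ref{v4})}

Let $Q$ be the probability measure with density $\exp(\int_0^2v\,dW-\frac12\int_0^2v^2ds)$ with respect to $P$. Under $Q$, the process $X$ is a Brownian motion on $[0,2]$. Since $|v|\leq1$, we have $E_P[(dQ/dP)^2]\leq e^2$ and $E_Q[(dP/dQ)^2]\leq e^2$. By the Cauchy--Schwarz inequality,
\[
E_P[Y]\leq e\,E_Q[Y^2]^{1/2}\qquad\mbox{and}\qquad P(H)\geq e^{-2}Q(H)^2
\]
for any variable $Y\geq0$ and any event $H$. The first inequality and (\ref{occ}) give (\ref{v3}). By the second, it suffices to prove (\ref{v4}) when $X=W$.

Assume that $\gamma>0$, and set $M=\int_0^2\1_{\{0<W_s\leq\gamma\psi(s)\}}dW_s$. By (\ref{cancel}),
\begin{equation}\label{gain}
L^{\gamma\psi}_2(W)-L^0_2(W)\geq2M-3\gamma .
\end{equation}
On $[u+\frac14,u+\frac34]\subset[\frac14,\frac74]$ we have $\psi\geq\frac14$, and the density of $W_s$ is bounded below on $[0,1]$. Hence $E[M^2]\geq c\gamma$. By the Burkholder--Davis--Gundy inequality and (\ref{occ}), we also have $E[M^4]\leq C\gamma^2$. Since $M$ is centred, H\"older's inequality gives
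\[
E[M^+]=\frac12E|M|\geq\frac{E[M^2]^{3/2}}{2E[M^4]^{1/2}}\geq c\sqrt\gamma .
\]
By the Paley--Zygmund inequality, there is an absolute constant $c_2\in(0,1)$ such that $P(M\geq c_2\sqrt\gamma)\geq c_2$. Choose $\bar\gamma=c_2^2/9$. Then (\ref{gain}) shows that
\[
P\big(L^{\gamma\psi}_2(W)-L^0_2(W)\geq c_2\sqrt\gamma\big)\geq c_2\qquad\mbox{for }0<\gamma\leq\bar\gamma,
\]
and this is trivially true for $\gamma=0$. It remains to choose $A$ such that $P(\sup_{t\leq2}|W_t|>A)\leq c_2/2$. This proves (\ref{v4}).\qed

\begin{thebibliography}{99}

\bibitem{ABMP} O. Angel, R. Balka, A. M\'ath\'e and Y. Peres (2018): Restrictions of H\"older continuous functions. {\it Trans. Amer. Math. Soc.} {\bf 370}. arXiv:1504.04789.

\bibitem{ABP} O. Angel, R. Balka and Y. Peres (2017): Increasing subsequences of random walks. {\it Math. Proc. Cambridge Philos. Soc.} {\bf 163}. arXiv:1407.2860.

\bibitem{ABPR} T. Antunovi\'c, K. Burdzy, Y. Peres and J. Ruscher (2011): Isolated zeros for Brownian motion with variable drift. {\it Electron. J. Probab.} {\bf 16}, 1793--1814.

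\bibitem{BP} R. Balka and Y. Peres (2014): Restrictions of Brownian motion. {\it C. R. Math. Acad. Sci. Paris} {\bf 352}, 1057--1061.

\bibitem{BB1} R.F. Bass and K. Burdzy (2001): The supremum of Brownian local times on H\"older curves. {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 37}, 627--642. Erratum: {\bf 38} (2002), 799--800.

\bibitem{BB2} R.F. Bass and K. Burdzy (2023): The supremum of Brownian local times on H\"older curves, II. arXiv:2307.13001.

\bibitem{BK} R.F. Bass and D. Khoshnevisan (1992): Local times on curves and uniform invariance principles. {\it Probab. Theory Related Fields} {\bf 92}, 465--492.

\bibitem{Da} B. Davis (1983): On Brownian slow points. {\it Z. Wahrsch. Verw. Gebiete} {\bf 64}, 359--367.

\bibitem{Ha} J. Hawkes (1981): Trees generated by a simple branching process. {\it J. London Math. Soc.} {\bf 24}, 373--384.

\bibitem{HS} N. Holden and S. Sheffield (2020): Scaling limits of the Schelling model. {\it Probab. Theory Related Fields} {\bf 176}, 219--292.

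\bibitem{KL} D. Khoshnevisan and T.M. Lewis (1999): Stochastic calculus for Brownian motion on a Brownian fracture. {\it Ann. Appl. Probab.} {\bf 9}, 629--667.

\bibitem{Ly} R. Lyons (1990): Random walks and percolation on trees. {\it Ann. Probab.} {\bf 18}, 931--958.

\bibitem{NZ} I. Nourdin and R. Zeineddine (2014): An It\^o-type formula for the fractional Brownian motion in Brownian time. {\it Electron. J. Probab.} {\bf 19}. arXiv:1312.0818.

\bibitem{Pe} E. Perkins (1983): On the Hausdorff dimension of the Brownian slow points. {\it Z. Wahrsch. Verw. Gebiete} {\bf 64}, 369--399.

\bibitem{Sh} P.W. Shor (1986): The average-case analysis of some on-line algorithms for bin packing. {\it Combinatorica} {\bf 6}, 179--200.

\bibitem{Ta} M. Talagrand (2014): {\it Upper and Lower Bounds for Stochastic Processes}. Springer.

\bibitem{Z} R. Zeineddine (2014): Change-of-variable formula for the bi-dimensional fractional Brownian motion in Brownian time. arXiv:1412.5341.

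\end{thebibliography}

\end{document}
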